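\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Biorthogonal systems and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{prob}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PID}{\mathrm{PID}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
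\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\begin{abstract}
We prove that, under the P-ideal dichotomy, every nonseparable Banach space has an uncountable biorthogonal system if and only if $\bb > \omega_1$. This solves a problem of Dodos, Lopez-Abad, and Todorcevic. Under the same dichotomy, $\bb>\omega_1$ is also equivalent to the statement that every Banach space of density $\omega_1$ has a quotient with a monotone Schauder basis of length $\omega_1$, and to the statement that every such space has a fundamental biorthogonal system. The main step is a partition form of the Josefson--Nissenzweig theorem, proved in $\ZFC$: if $X$ is nonseparable and has density less than $\bb$, then in every countable partition of the unit sphere of $X^*$ some piece contains a weak$^*$ null sequence.
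\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
Whether a nonseparable Banach space must admit uncountably many coordinates depends on the axioms of set theory. A basic form of this question, which goes back to Davis and Johnson~\cite{DJ}, concerns biorthogonal systems. A family $\langle (x_i, f_i): i \in I\rangle$ in $X \times X^*$ is a \emph{biorthogonal system} if $f_i(x_i) = 1$ for all $i$ and $f_i(x_j) = 0$ whenever $i \neq j$. It is \emph{fundamental} if the $x_i$ span a dense subspace of $X$. Nonseparable spaces with no uncountable biorthogonal system were first built by Kunen from $\CH$ and by Shelah from $\diamondsuit$ (see \cite{DLT, HMVZ} for the history). In fact it is enough that the bounding number $\bb$ be small.

\begin{Theorem}[Todorcevic~\cite{partition}; see also \cite{DLT}] \label{thm:negative}
If $\bb = \omega_1$, then some nonseparable Asplund space of the form $C(K)$ has no uncountable biorthogonal system.
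\end{Theorem}

The result in the opposite direction combines the P-ideal dichotomy ($\PID$) with Martin's axiom. Here $\mm$ is the least cardinal at which Martin's axiom fails.

\begin{Theorem}[Todorcevic~\cite{todbio}] \label{thm:positive}
Assume $\PID$ and $\mm > \omega_1$. Then every Banach space of density $\omega_1$ has a quotient with a Schauder basis of length $\omega_1$. Hence every nonseparable Banach space has an uncountable biorthogonal system.
\end{Theorem}

This theorem is also quoted with the pseudo-intersection number $\pp$ in place of $\mm$; recall that $\mm \leq \pp \leq \bb$. Since $\PID$ is consistent with $\CH$, some hypothesis of this kind is needed, and one would like to know exactly which. The following appears as Problem 17 in the arXiv version of \cite{DLT}.

\begin{prob}[Dodos, Lopez-Abad, and Todorcevic] \label{prob:main}
Under $\PID$, is $\bb = \omega_2$ equivalent to the statement that every nonseparable Banach space has an uncountable biorthogonal system?
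\end{prob}

As $\PID$ implies $\bb \leq \omega_2$ (see \cite{combdic}), we may write $\bb > \omega_1$ for $\bb = \omega_2$. The closest earlier result we know of is the following one for Asplund spaces. In an \emph{almost biorthogonal system}, the condition $f_i(x_j) = 0$ is relaxed to $|f_i(x_j)| \leq \varepsilon$ for a fixed $\varepsilon < 1$.

\begin{Theorem}[Brech and Todorcevic; see {\cite[Theorem 2]{RT}}] \label{thm:asplund}
Under $\PID$, the inequality $\bb > \omega_1$ holds if and only if every nonseparable Asplund space has an uncountable almost biorthogonal system.
\end{Theorem}

We give a positive answer to Problem~\ref{prob:main}. The same cardinal also settles the corresponding question about quotients, raised alongside it in \cite{DLT}.

\begin{Theorem} \label{thm:main}
Under $\PID$, the following statements are equivalent.
\begin{enumerate}
\item $\bb > \omega_1$.
\item Every Banach space of density $\omega_1$ has a quotient with a monotone Schauder basis of length $\omega_1$.
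\item Every Banach space of density $\omega_1$ has a fundamental biorthogonal system.
\item Every nonseparable Banach space has an uncountable biorthogonal system.
\end{enumerate}
\end{Theorem}

Our strategy has a parallel in the work of Raghavan and Todorcevic on directed sets \cite[Section 4]{RT}. They removed the hypothesis $\pp > \omega_1$ from the classification of cofinal types of size at most $\aleph_1$ as follows. They apply $\PID$ to the whole of an ideal on a countable set, derived from the given directed set. If the second alternative of $\PID$ holds, then the countably many pieces it provides can be replaced by their closures. So the ideal is $F_\sigma$, and this is refuted by a cardinal inequality weaker than $\pp > \omega_1$.

In the same spirit, we apply $\PID$ to the whole unit sphere of $X^*$, instead of to $\aleph_1$ functionals chosen in advance with the help of Martin's axiom. Taking sequential closures in the second alternative makes $X^* \setminus \{0\}$ a countable union of weak$^*$ sequentially closed sets. In Section~\ref{sec:null} we show that this is impossible when the density of $X$ is uncountable and less than $\bb$. The difficult case is that of a dual ball which is not weak$^*$ sequentially compact, a case that does not arise for Asplund spaces. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pid}. There we also observe that its statements can hold when $\pp = \omega_1$, and that over $\PID$ they are strictly weaker than the classification of cofinal types.

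\section{Notation} \label{sec:notation}
``Almost all'' means all but finitely many. The cardinal $\bb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination. It is uncountable. We use it in the following form: given a countable set $C$ and fewer than $\bb$ functions from $C$ to $\omega$, there is $h: C \rightarrow \omega$ which \emph{dominates} each given $f$, meaning that $f(c) \leq h(c)$ for almost all $c \in C$.

Let $\II$ be an ideal of countable subsets of a set $\Omega$ that contains all finite subsets of $\Omega$. It is a \emph{P-ideal} if for all $A_0, A_1, \dotsc \in \II$ there is $A \in \II$ such that every $A_n \setminus A$ is finite. $\PID$ (see \cite{GPID}) says that for each such P-ideal one of the following holds.
\begin{enumerate}
\item There is an uncountable subset of $\Omega$ all of whose countable subsets are in $\II$.
\item $\Omega$ is the union of countably many sets, none of which has an infinite subset in $\II$.
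\end{enumerate}

Banach spaces are real. \emph{All topological notions in $X^*$ refer to the weak$^*$ topology}, while ``bounded'' means bounded in norm. We write $B_{X^*}$ and $S_{X^*}$ for the closed unit ball and the unit sphere, and we treat each $x \in X$ as a continuous function on $X^*$. A sequence in $X^*$ is \emph{null} if it converges to $0$. Sequences may have repeated terms.

A sequence $\langle v_\xi: \xi < \omega_1 \rangle$ of nonzero vectors with dense span is a \emph{monotone Schauder basis} if
\[
\Big\| \sum_{i \leq k} a_i v_{\xi_i} \Big\| \leq \Big\| \sum_{i \leq r} a_i v_{\xi_i} \Big\|
\]
for all $k < r < \omega$, all $\xi_0 < \dotsb < \xi_r$, and all scalars $a_i$ (see \cite[Chapter 4]{HMVZ}). The coordinate functionals of such a basis are continuous.

For a compact Hausdorff space $K$, $P(K)$ is the compact space of Radon probability measures on $K$, and $\delta_p$ is the point mass at $p$. In ``$M \prec H(\theta)$'', $\theta$ is any sufficiently large regular cardinal.

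\section{Null sequences in countable partitions of the dual sphere} \label{sec:null}
By the theorem of Josefson~\cite{josefson} and Nissenzweig~\cite{nissenzweig}, $S_{X^*}$ contains a null sequence whenever $X$ is infinite dimensional. This section establishes a partition form of that theorem. We work in $\ZFC$.

\begin{Theorem} \label{thm:partition}
Let $X$ be a nonseparable Banach space of density less than $\bb$. If $S_{X^*} = \bigcup_{n \in \omega} \Omega_n$, then some $\Omega_n$ contains a null sequence.
\end{Theorem}

Nonseparability is necessary, for if $\{x_n : n \in \omega\}$ is dense in $X$, then the sets $\{z \in S_{X^*}: z(x_n) \geq 1\}$ cover the sphere.

We begin with three lemmas about covering a compact metric space by fewer than $\bb$ closed sets. They are a topological variant of Brendle's theorem that $\bb$ is at most the constant prediction number \cite{brendle}. The idea of using several dominating functions in succession is taken from there.

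\begin{Def} \label{def:block}
A \emph{block} in a topological space is a nonempty finite sequence $u = \langle u(i): i < m \rangle$ of nonempty open sets, not necessarily distinct. It is \emph{inside} $W$ if all its terms are subsets of $W$. A set \emph{touches} $u$ if it meets some term of $u$, and \emph{pierces} $u$ if it meets every term of $u$.

A family $\RR$ of blocks is \emph{rich} if for every nonempty open $W$ there are a nonempty open $V \subset W$ and $m \geq 1$ such that
\begin{equation} \label{eq:rich}
\text{inside each nonempty open subset of $V$ there is a block from $\RR$ of length $m$.} \tag{$\ast$}
\end{equation}
\end{Def}

In the next three lemmas, $L$ is a nonempty compact metric space.

\begin{Lemma} \label{lem:touch}
Let $\EE$ be a family of fewer than $\bb$ closed subsets of $L$, and let $\RR$ be a rich family of blocks in $L$. Inside each nonempty open set there are blocks $u_k \in \RR$ $(k \in \omega)$ such that for every $E \in \EE$ and almost all $k$, if $E$ touches $u_k$, then $E$ pierces $u_k$.
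\end{Lemma}
\begin{proof}
Fix a nonempty open subset $V$ of the given set and an $m$ satisfying \eqref{eq:rich}. For $l \leq m$, call a sequence $\langle u_k: k \in \omega\rangle$ of blocks from $\RR$ of length $m$ \emph{$l$-good} if for every $E \in \EE$ and almost all $k$,
\begin{equation} \label{eq:good}
E \text{ touches } u_k \implies \forall i < l \; [E \cap u_k(i) \neq \emptyset].
\end{equation}
We show by induction on $l \leq m$ that there is an $l$-good sequence inside each nonempty open $W \subset V$. The case $l = m$ is the lemma. For $l = 0$ a constant sequence works.

Assume this holds for some $l < m$, and fix $W$. Let $\OO$ be a countable base for $W$ consisting of nonempty open sets. For each $O \in \OO$ choose an $l$-good sequence $\langle u^O_k : k \in \omega \rangle$ inside $O$. For $E \in \EE$, let $h_E(O)$ be such that \eqref{eq:good} holds for $u^O_k$ whenever $k \geq h_E(O)$. Let $h: \OO \times \omega \rightarrow \omega$ dominate all the functions $(O, k) \mapsto h_E(O)$. Recursively choose $O_k \in \OO$ of diameter at most $2^{-k}$ and blocks $v_k$ so that
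\[
v_k = u^{O_k}_{h(O_k, k)} \quad \text{and} \quad \overline{O_{k+1}} \subset v_k(l).
\]
The pairs $(O_k, k)$ are distinct, so $\langle v_k : k \in \omega \rangle$ is $l$-good. Let $p$ be the unique point of $\bigcap_k \overline{O_k}$. Then $p \in v_k(l)$ for all $k$. Consider $E \in \EE$. If $p \in E$, then $E$ meets every $v_k(l)$. If $p \notin E$, then, being closed, $E$ misses almost all $O_k$, and so touches only finitely many $v_k$. Therefore $\langle v_k : k \in \omega \rangle$ is $(l+1)$-good.
\end{proof}

\begin{Lemma} \label{lem:point}
Let $\EE$ be a family of fewer than $\bb$ closed subsets of $L$, and let $\RR_j$ $(j \in \omega)$ be rich families. There is $p \in L$ such that whenever $p \in E \in \EE$, $j \in \omega$, and $W$ is an open neighborhood of $p$, the set $E$ pierces some block from $\RR_j$ inside $W$.
\end{Lemma}
\begin{proof}
Let $\OO$ be a countable base for $L$ consisting of nonempty open sets, and let $\langle j_k : k \in \omega \rangle$ list each natural number infinitely often. For $(O, k) \in \OO \times \omega$, apply Lemma~\ref{lem:touch} to $\RR_{j_k}$ to get blocks $u^{O,k}_n$ $(n \in \omega)$ inside $O$. For $E \in \EE$ choose $h_E(O,k)$ so that for $n \geq h_E(O,k)$, if $E$ touches $u^{O,k}_n$, then it pierces it. Let $h$ dominate all the $h_E$. Recursively choose $O_k \in \OO$ of diameter at most $2^{-k}$ and blocks $v_k$ so that
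\[
v_k = u^{O_k,k}_{h(O_k,k)} \quad\text{and}\quad \overline{O_{k+1}} \subset v_k(0).
\]
Let $p$ be the unique point of $\bigcap_k \overline{O_k}$. If $p \in E \in \EE$, then $E$ touches every $v_k$, and hence pierces almost all of them. Moreover $v_k \in \RR_{j_k}$, and almost all $v_k$ are inside any given neighborhood of $p$.
\end{proof}

\begin{Lemma} \label{lem:cover}
Let $\CC$ be a cover of $L$ by fewer than $\bb$ closed sets, and let $\RR_j$ $(j \in \omega)$ be rich families. Some member of $\CC$ has a nonempty closed subset $F$ such that for every $j$ and every open $W$ meeting $F$, the set $F$ pierces some block from $\RR_j$ inside $W$.
\end{Lemma}
\begin{proof}
For closed $E \subset L$, let $E'$ be the set of $p \in E$ such that for every $j$ and every open $W \ni p$, the set $E$ pierces some block from $\RR_j$ inside $W$. If $j$ and $W$ witness that $p \notin E'$, then $W \cap E' = \emptyset$. So $E'$ is closed. Put $E^{(0)} = E$ and $E^{(\xi+1)} = (E^{(\xi)})'$, and take intersections at limits. Since $L$ is second countable, this sequence is constant from some countable ordinal on. Hence $\EE = \{C^{(\xi)}: C \in \CC,\ \xi < \omega_1\}$ has size less than $\bb$.

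Apply Lemma~\ref{lem:point} to $\EE$ to get $p$, and choose $C \in \CC$ containing $p$. By induction, $p \in C^{(\xi)}$ for all $\xi < \omega_1$. So the eventual value $F$ of this sequence is nonempty and satisfies $F' = F$.
\end{proof}

For the rest of this section, fix $X$ as in Theorem~\ref{thm:partition} and a norm dense set $D \subset X$ with $|D| < \bb$. Write $B = B_{X^*}$.

\begin{Def} \label{def:free}
A set $A \subset X^*$ is \emph{null-free} if it is bounded and contains no null sequence. In particular, a null-free set does not contain $0$. We write $A^s$ for the set of limits of convergent sequences from $A$, and call $A$ \emph{sequentially closed} if $A^s = A$. A sequence $\langle E_k: k \in \omega \rangle$ of nonempty subsets of $X^*$ is \emph{null} if its union is bounded and $\sup_{z \in E_k} |z(x)| \rightarrow 0$ for every $x \in X$.
\end{Def}

\begin{Lemma} \label{lem:free}
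Let $A \subset X^*$ be bounded.
\begin{enumerate}
\item $A^s$ is sequentially closed. If $A$ is null-free, then so is $A^s$.
\item If $A$ is null-free and $\langle E_k : k \in \omega \rangle$ is null, then $A + E_k$ is null-free for almost all $k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Both parts rest on a diagonalization. Suppose that $\{z_{k,l}: k, l \in \omega\} \subset X^*$ is bounded and $\lim_l z_{k,l} = 0$ for each $k$. For $x \in D$ choose $h_x(k)$ so that $|z_{k,l}(x)| \leq 2^{-k}$ for $l \geq h_x(k)$. If $h$ dominates all the $h_x$, then the bounded sequence $\langle z_{k, h(k)} : k \in \omega \rangle$ tends to $0$ on $D$, and so it is null.

For (1), suppose $w_k \rightarrow w$, where $w_k = \lim_l a_{k,l}$ and $a_{k,l} \in A$. There is $h$ such that $a_{k,h(k)} - w_k \rightarrow 0$. Then $a_{k,h(k)} \rightarrow w$, so $w \in A^s$. In particular, if the bounded set $A^s$ contains a null sequence, then $0 \in A^s$, which means that $A$ contains a null sequence.

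If (2) fails, then after passing to a subsequence there are $a_{k,l} \in A$ and $e_{k,l} \in E_k$ with $\lim_l (a_{k,l} + e_{k,l}) = 0$ for every $k$. There is $h$ such that $a_{k,h(k)} + e_{k,h(k)} \rightarrow 0$. But $e_{k,h(k)} \rightarrow 0$, so $A$ contains a null sequence.
\end{proof}

The next lemma takes care of sequentially compact dual balls. It is an analogue of Chaber's theorem that a countably compact space with a $G_\delta$ diagonal is compact~\cite{chaber}.

\begin{Lemma} \label{lem:seqcompact}
Suppose that $X^* \setminus \{0\} = \bigcup_{n \in \omega} Z_n$, where each $Z_n$ is sequentially closed and null-free. Then $B$ is not sequentially compact.
\end{Lemma}
\begin{proof}
Assume that $B$ is sequentially compact. If every $Z_n \cap B$ were closed, then $0$ would be a $G_\delta$ point of $B$. There would then be a countable subset of $X$ on which no nonzero functional vanishes, and $X$ would be separable. So there are a sequentially closed $F_0 \subset B$ and a point $p \in \overline{F_0} \setminus F_0$. Extend
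\[
\{F_0 \cap W: W \text{ is a closed neighborhood of } p\}
\]
to a family $\FF$ of sequentially closed subsets of $B$ which is maximal with respect to having nonempty finite intersections. Then $\bigcap \FF = \emptyset$, so $\FF$ contains no singleton. By maximality, $\FF$ is closed under finite intersections, and each sequentially closed subset of $B$ outside $\FF$ is disjoint from a member of $\FF$. By sequential compactness, countable subfamilies of $\FF$ have nonempty intersection. It follows that whenever countably many sequentially closed subsets of $B$ cover $B$, one of them is in $\FF$.

For $z \in B$, apply this to the cover consisting of $\{z\}$ and the sets $B \cap (z + Z_n)$. We see that the sets
\[
A_n = \{z \in B: B \cap (z + Z_n) \in \FF\}
\]
cover $B$. So by Lemma~\ref{lem:free}(1) there is $n$ with $A_n^s \in \FF$. Recursively choose points $w_j$ and countable sets $C_j \subset A_n$ such that
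\[
w_j \in A_n^s, \qquad \forall i < j \; \forall z \in C_i \; [w_j \in z + Z_n], \qquad w_j \in C_j^s.
\]
This is possible because the first two conditions only require $w_j$ to lie in countably many members of $\FF$.

Let $w$ be the limit of a subsequence of $\langle w_j : j \in \omega \rangle$, and put $C = \bigcup_j C_j$. Since $Z_n$ is sequentially closed, $w - z \in Z_n$ for every $z \in C$. Since $C^s$ is sequentially closed, there are $z_k \in C$ converging to $w$. Thus $\langle w - z_k : k \in \omega \rangle$ is a null sequence in $Z_n$, a contradiction.
\end{proof}

Without sequential compactness, null sequences have to be produced by averaging.

\begin{Def} \label{def:delta}
Let $K \subset B$ be nonempty and compact. A \emph{basic} subset of $K$ is a nonempty set of the form $\{z \in K: \forall i < r \; [z(x_i) \in I_i]\}$, where $r \in \omega$, $x_i \in X$, and the $I_i$ are open intervals with rational endpoints. For nonempty $U \subset K$, let $\Delta(U)$ be the closed convex hull of $U - U$. For a block $u$ in $K$ of length $m$, put
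\[
\Delta(u) = \frac{1}{m} \sum_{i < m} \Delta(u(i)).
\]
For null-free $A$, let $\RR(A)$ be the family of blocks $u$ in $K$ with basic terms such that $A + \Delta(u)$ is null-free. For countable $S \subset X$, let $\pi_S: K \rightarrow \R^S$ be the restriction map. Finally, call $K$ \emph{tame} if the image of $X$ in $L_2(\mu)$ is separable for every $\mu \in P(K)$.
\end{Def}

The sets $\Delta(U)$ and $\Delta(u)$ are compact, convex, symmetric subsets of $2B$. If $u$ is inside $U$, then $\Delta(u) \subset \Delta(U)$ by convexity. Writing $\osc(x, U) = \sup_U x - \inf_U x$, we have
\begin{equation} \label{eq:osc}
\sup_{z \in \Delta(u)} |z(x)| = \frac{1}{m} \sum_{i<m} \osc(x, u(i)).
\end{equation}

The claim in the next proof is a version of the dichotomy of Krupski and Plebanek~\cite{KP} between measures of small character and measures of large Maharam type; see also Haydon, Levy, and Odell~\cite{HLO}. We prove the form that we need.

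\begin{Lemma} \label{lem:nullblocks}
Let $K$ be tame, and let $H$ be a nonempty $G_\delta$ subset of $K$. There are blocks $u_k$ in $K$, each pierced by $H$, such that $\langle \Delta(u_k): k \in \omega \rangle$ is null.
\end{Lemma}
\begin{proof}
Fix $p \in H$. Shrinking $H$, we may assume that $H = \{z \in K : \pi_{S_0}(z) = \pi_{S_0}(p)\}$ for a countable $S_0 \subset X$. For $\mu, \nu \in P(K)$ and countable $S \subset X$, write $\mu \equiv_S \nu$ if $\mu$ and $\nu$ have the same image under $\pi_S$. The classes of $\equiv_S$ are closed and convex. Note that $\mu \equiv_{S_0} \delta_p$ if and only if $\mu(H) = 1$.

\begin{Claim} \label{claim:measure}
There are a countable $S$ with $S_0 \subset S \subset X$ and $\mu \in P(K)$ with $\mu(H) = 1$ such that $\int x \, d\nu = \int x \, d\mu$ for all $\nu \equiv_S \mu$ and all $x \in X$.
\end{Claim}
\begin{proof}
Assume otherwise. We choose $\mu_\xi \in P(K)$ for $\xi \leq \omega_1$ and $x_\xi \in X$ for $\xi < \omega_1$ so that, with $S_\xi = S_0 \cup \{x_\eta: \eta < \xi\}$, we have $\mu_\xi \equiv_{S_\eta} \mu_\eta$ whenever $\eta < \xi$. Let $\mu_0 = \delta_p$. At a limit $\xi$, the $\equiv_{S_\eta}$-classes of the $\mu_\eta$ $(\eta<\xi)$ form a decreasing sequence of nonempty compact sets, and we take $\mu_\xi$ in their intersection. Given $\mu_\xi$ with $\xi < \omega_1$, our assumption yields $\nu_\xi \equiv_{S_\xi} \mu_\xi$ and $x_\xi \in X$ such that
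\[
c_\xi = \Big| \int x_\xi \, d\nu_\xi - \int x_\xi \, d\mu_\xi \Big| > 0.
\]
Put $\mu_{\xi+1} = \frac12(\mu_\xi + \nu_\xi)$.

Let $\mu = \mu_{\omega_1}$ and $\eta < \xi < \omega_1$. Since $x_\eta \in S_\xi$ and $\mu \equiv_{S_{\xi+1}} \mu_{\xi+1}$,
\begin{align*}
c_\xi &= \Big| \int (x_\xi - x_\eta) \, d(\nu_\xi - \mu_\xi) \Big| \leq 2 \int |x_\xi - x_\eta| \, d\mu_{\xi+1} \\
&= 2 \int |x_\xi - x_\eta| \, d\mu \leq 2 \|x_\xi - x_\eta\|_{L_2(\mu)}.
\end{align*}
Uncountably many $c_\xi$ exceed a fixed positive number. So the image of $X$ in $L_2(\mu)$ is not separable, contrary to tameness.
\end{proof}

Fix such $S$ and $\mu$, and a compatible metric $\rho$ on the compact space $\pi_S(K)$. The image $\lambda$ of $\mu$ under $\pi_S$ is concentrated on the compact set $\pi_S(H)$. Hence there are $m_k \geq 1$ and points $p_{k,i} \in H$ $(i < m_k)$ such that $\frac{1}{m_k} \sum_{i < m_k} \delta_{\pi_S(p_{k,i})} \rightarrow \lambda$. Define a block $u_k$ of length $m_k$ by
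\[
u_k(i) = \{z \in K: \rho(\pi_S(z), \pi_S(p_{k,i})) < 2^{-k}\}.
\]
It is pierced by $H$.

Take any points $q_{k,i} \in u_k(i)$, and let $\nu_k = \frac{1}{m_k} \sum_{i<m_k} \delta_{q_{k,i}}$. Continuous functions on $\pi_S(K)$ are uniformly continuous, so the images of the $\nu_k$ under $\pi_S$ also converge to $\lambda$. Thus every cluster point $\nu$ of $\langle \nu_k : k \in \omega \rangle$ satisfies $\nu \equiv_S \mu$. By Claim~\ref{claim:measure} and the compactness of $P(K)$, $\int x \, d\nu_k \rightarrow \int x \, d\mu$ for each $x \in X$.

Now fix $x$, and apply this twice: once with $q_{k,i}(x)$ within $2^{-k}$ of the supremum of $x$ on $u_k(i)$, and once with $q_{k,i}(x)$ within $2^{-k}$ of the infimum. Subtracting gives $\frac{1}{m_k} \sum_{i<m_k} \osc(x, u_k(i)) \rightarrow 0$. By \eqref{eq:osc}, the lemma follows.
\end{proof}

\begin{Lemma} \label{lem:rich}
If $K$ is tame and $A$ is null-free, then $\RR(A)$ is a rich family of blocks in $K$.
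\end{Lemma}
\begin{proof}
Suppose that the nonempty open set $W_0 \subset K$ witnesses that it is not. For $m \geq 1$ we can then recursively choose nonempty open sets $W_m$ such that $\overline{W_m} \subset W_{m-1}$ and no block from $\RR(A)$ of length $m$ is inside $W_m$. By compactness, the $G_\delta$ set $H = \bigcap_m W_m$ is nonempty. By Lemmas~\ref{lem:nullblocks} and \ref{lem:free}(2), $H$ pierces a block $u$ for which $A + \Delta(u)$ is null-free. Let $m$ be its length. For $i < m$ the open set $u(i) \cap W_m$ is nonempty, so it has a basic subset $v(i)$. Then $\Delta(v) \subset \Delta(u)$. Hence $v \in \RR(A)$, although $v$ has length $m$ and is inside $W_m$.
\end{proof}

All the ingredients for Theorem~\ref{thm:partition} are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Suppose that every $\Omega_n$ is null-free. The sets $\{tz: z \in \Omega_n,\ 1/m \leq t \leq m\}$, for $n \in \omega$ and $m \geq 1$, are then null-free and cover $X^* \setminus \{0\}$. Apply the operation $A \mapsto A^s$ to them. By Lemma~\ref{lem:free}(1), we obtain sequentially closed null-free sets $Z_n$ with
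\[
X^* \setminus \{0\} = \bigcup_{n \in \omega} Z_n.
\]
We will find a nonzero functional outside every $Z_n$.

By Lemma~\ref{lem:seqcompact}, some sequence $\langle z_k : k \in \omega \rangle$ in $B$ has no convergent subsequence. Let $K$ be the nonempty compact set of its cluster points. No point of $K$ is a $G_\delta$ point of $K$. For otherwise there are $z \in K$ and decreasing closed neighborhoods $W_j$ of $z$ in $B$ with $K \cap \bigcap_j W_j = \{z\}$. Choose $k_0 < k_1 < \dotsb$ with $z_{k_j} \in W_j$. This subsequence has no cluster point other than $z$, and so it converges.

Moreover, $K$ is tame. Indeed, suppose that $\mu \in P(K)$ and that the closure of $X$ in $L_2(\mu)$ contains an orthonormal family $\langle e_\alpha: \alpha < \omega_1 \rangle$. The functionals $x \mapsto \int x e_\alpha \, d\mu$ are nonzero members of $X^*$. For infinitely many $\alpha$ they lie in the same $Z_n$. By Bessel's inequality, that $Z_n$ contains a null sequence, which is impossible.

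Next we pass to a metrizable image of $K$. Take a countable $M \prec H(\theta)$ containing $X$, $K$, and $\langle Z_n : n \in \omega \rangle$. Put $\pi = \pi_{X \cap M}$ and $L = \pi(K)$. Let $\BB$ be the family of basic subsets of $K$ that belong to $M$. By elementarity, these are exactly the basic sets that can be defined using vectors from $X \cap M$. So $U = \pi^{-1}(\pi(U))$ for $U \in \BB$, and $\{\pi(U): U \in \BB\}$ is a base of open sets for $L$. For each null-free $A \in M$, let
\[
\RR_A = \{\langle \pi(u(i)) : i < |u| \rangle : u \in \RR(A) \cap M\}.
\]
This family is rich in $L$. To see this, fix $W \in \BB$. By Lemma~\ref{lem:rich} and elementarity, there are $V \in \BB$ and $m$ such that $V \subset W$ and \eqref{eq:rich} holds for $\RR(A)$. If $U \in \BB$ and $\pi(U) \subset \pi(V)$, then $U \subset V$. By elementarity again, there is a block from $\RR(A) \cap M$ of length $m$ inside $U$. Its terms are in $\BB$, and its image is inside $\pi(U)$.

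For $x \in D$ define
\[
F_x = \{\pi(z): z \in K \text{ and } \exists z' \in K \; [\pi(z) = \pi(z') \text{ and } z(x) - z'(x) \geq 1]\}.
\]
Each $F_x$ is a continuous image of a closed subset of $K^2$, and so is closed. Every fiber of $\pi$ is a $G_\delta$ subset of $K$, so it contains distinct points $z$ and $z'$. As $D$ is dense, $z(x) - z'(x) \geq 1$ for some $x \in D$. Thus the sets $F_x$ cover $L$.

Apply Lemma~\ref{lem:cover} to this cover and the countably many families $\RR_A$. We get $x \in D$ and a nonempty closed $F \subset F_x$. Put $\UU = \{U \in \BB: \pi(U) \cap F \neq \emptyset\}$. Then $K \in \UU$, and every $U \in \UU$ has the following properties.
\begin{enumerate}
\item[(a)] There is $w \in \Delta(U)$ with $w(x) \geq 1$.
\item[(b)] For each null-free $A \in M$ there is a block $u$ inside $U$, all of whose terms are in $\UU$, such that $A + \Delta(u)$ is null-free.
\end{enumerate}
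Here (a) holds because $U$ contains the entire fiber over some point of $F_x$, and (b) is the conclusion of Lemma~\ref{lem:cover} for $\RR_A$ and $\pi(U)$.

Let $\DD$ be the family of all sets $\sum_{i<r} t_i \Delta(U_i)$, where $U_i \in \UU$, $t_i > 0$, and $\sum_{i<r} t_i = 1$. Every member of $\DD$ is compact, and by (a) it meets $\{w: w(x) \geq 1\}$.

\begin{Claim} \label{claim:shrink}
For each $C \in \DD$ and $n \in \omega$ there is $C' \in \DD$ with $C' \subset C \setminus Z_n$.
\end{Claim}
\begin{proof}
Write $C = \sum_{i<r} t_i \Delta(U_i)$, and put $A_0 = Z_n$. Given $i < r$ and a null-free $A_i \in M$, apply (b) to $U_i$ and $A_i$ to get a block $u_i$. Put $A_{i+1} = A_i + \Delta(u_i)$. This set is null-free, and it is in $M$ because $A_i$ and $u_i$ are.

Let $C' = \sum_{i<r} t_i \Delta(u_i)$. Then $C' \in \DD$, and $C' \subset C$ since $u_i$ is inside $U_i$. Suppose $w \in C' \cap Z_n$. Each $\Delta(u_i)$ is convex and symmetric, and $t_i \leq 1$, so $-w \in \sum_{i<r} \Delta(u_i)$. Hence $0 \in Z_n + \sum_{i<r} \Delta(u_i) = A_r$. But $A_r$ is null-free.
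\end{proof}

Starting with $C_0 = \Delta(K)$, use Claim~\ref{claim:shrink} to choose $C_{n+1} \in \DD$ with $C_{n+1} \subset C_n \setminus Z_n$. By compactness there is $w \in \bigcap_n C_n$ with $w(x) \geq 1$. This $w$ is nonzero and belongs to no $Z_n$, which is the desired contradiction.
\end{proof}

\section{$\PID$ and biorthogonal systems} \label{sec:pid}
We now derive Theorem~\ref{thm:main}. The dichotomy is used only once, in the following lemma. The use of P-ideals of functionals to obtain biorthogonal systems is due to Todorcevic~\cite{todbio}. The extraction of a summable subsequence from a null sequence is the argument behind the existence of separable quotients below $\bb$ (see \cite{SSR}).

\begin{Lemma} \label{lem:summable}
Assume $\PID$ and $\bb > \omega_1$. Let $X$ be a Banach space of density $\omega_1$, and let $D \subset X$ be a dense set of size $\omega_1$. There are $f_\alpha \in S_{X^*}$ $(\alpha < \omega_1)$ such that $\sum_{\alpha < \omega_1} |f_\alpha(x)| < \infty$ for every $x \in D$.
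\end{Lemma}
\begin{proof}
Let $\II$ be the ideal of countable $A \subset S_{X^*}$ such that $\sum_{z \in A} |z(x)| < \infty$ for all $x \in D$. We check that it is a P-ideal. Given $A_n \in \II$ $(n \in \omega)$, write $A_n$ as an increasing union of finite sets $a_{n,k}$. For $x \in D$ choose $h_x(n)$ so that the sum of $|z(x)|$ over $A_n \setminus a_{n,h_x(n)}$ is at most $2^{-n}$. If $h$ dominates all the $h_x$, then $\bigcup_n (A_n \setminus a_{n,h(n)})$ is in $\II$ and contains almost all elements of each $A_n$.

Suppose $S_{X^*} = \bigcup_n \Omega_n$. By Theorem~\ref{thm:partition}, some $\Omega_n$ contains a null sequence $\langle z_k : k \in \omega \rangle$. Its terms are nonzero, so we may assume that they are distinct. For $x \in D$ choose $g_x(j)$ so that $|z_k(x)| \leq 2^{-j}$ for $k \geq g_x(j)$. If $g$ is strictly increasing and dominates all the $g_x$, then $\{z_{g(j)}: j \in \omega\}$ is an infinite subset of $\Omega_n$ that belongs to $\II$. So the second alternative of $\PID$ fails.

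Hence there are distinct $f_\alpha \in S_{X^*}$ $(\alpha < \omega_1)$ such that every countable set of them is in $\II$. A sum of nonnegative reals is finite if all its countable subsums are, so these functionals are as required.
\end{proof}

The passage from such a family to biorthogonal systems and quotients is known in substance; see \cite{todbio}, \cite{DJ}, and the account of Plichko's work in \cite[Chapter 4]{HMVZ}. We give full proofs to make it clear that no further axiom is involved.

\begin{Lemma} \label{lem:system}
Let $D$ be dense in a Banach space $X$. Suppose that $f_\alpha \in S_{X^*}$ $(\alpha < \omega_1)$ satisfy $\sum_\alpha |f_\alpha(x)| < \infty$ for all $x \in D$. Then there are an uncountable $\Gamma \subset \omega_1$ and vectors $y_\alpha$ of norm at most $4$ such that
\begin{enumerate}
\item $\langle (y_\alpha, f_\alpha): \alpha \in \Gamma \rangle$ is a biorthogonal system;
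\item $\spn\{y_\alpha: \alpha \in \Gamma\} + \bigcap_{\alpha \in \Gamma} \ker f_\alpha$ is dense in $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each $\alpha$ choose a scalar multiple $x_\alpha$ of an element of $D$ with $f_\alpha(x_\alpha) = 1$ and $\|x_\alpha\| \leq 2$. Choose a finite $s_\alpha \subset \omega_1 \setminus \{\alpha\}$ such that the sum of $|f_\beta(x_\alpha)|$ over $\beta \notin s_\alpha \cup \{\alpha\}$ is at most $1/2$. By the free set theorem for set mappings on $\omega_1$ with finite values, there is an uncountable $\Gamma$ with $s_\alpha \cap \Gamma = \emptyset$ for all $\alpha \in \Gamma$.

Let $e_\alpha$ be the unit vectors of $\ell_1(\Gamma)$. Define bounded operators $R: \ell_1(\Gamma) \rightarrow X$ and $Q: X \rightarrow \ell_\infty(\Gamma)$ by $Re_\alpha = x_\alpha$ and $Qx = \langle f_\beta(x): \beta \in \Gamma \rangle$. We have $\|QRe_\alpha - e_\alpha\|_1 \leq 1/2$ for $\alpha \in \Gamma$. So $T = QR$ maps $\ell_1(\Gamma)$ into itself, and as an operator on that space it is within $1/2$ of the identity. Thus $T$ is invertible, and $J = RT^{-1}$ satisfies $\|J\| \leq 4$ and $QJa = a$ for all $a \in \ell_1(\Gamma)$.

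Put $y_\alpha = Je_\alpha$. Then (1) holds. If $x \in D$, then $Qx \in \ell_1(\Gamma)$. The vector $JQx$ is in the closed span of the $y_\alpha$, and $x - JQx \in \ker Q$. This gives (2).
\end{proof}

\begin{Lemma} \label{lem:quotient}
Let $X$ have density $\omega_1$. Let $\langle (y_\alpha, f_\alpha): \alpha < \omega_1 \rangle$ be a biorthogonal system with $\sup_\alpha \|y_\alpha\| < \infty$, and put $N = \bigcap_\alpha \ker f_\alpha$. Suppose that $\spn\{y_\alpha: \alpha < \omega_1\} + N$ is dense in $X$. Then $X$ has a fundamental biorthogonal system, and it has a quotient with a monotone Schauder basis of length $\omega_1$.
\end{Lemma}
\begin{proof}
Let $\{n_\xi: \xi < \omega_1\}$ be dense in $N$, with repetitions allowed, and fix a bijection $\phi: \omega_1 \times \omega \rightarrow \omega_1$. Put $y'_{\phi(\xi,k)} = y_{\phi(\xi,k)} + k n_\xi$. The system $\langle (y'_\alpha, f_\alpha) : \alpha < \omega_1 \rangle$ is biorthogonal. As $y'_{\phi(\xi,k)}/k \rightarrow n_\xi$, the closed span of the $y'_\alpha$ contains $N$, and hence also every $y_\alpha$. So this system is fundamental.

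For the second assertion, let $G$ be the set of finitely supported functions $b: \omega_1 \rightarrow \Q$. Define $q: G \rightarrow \R$ by $q(b) = \dist(\sum_\alpha b(\alpha) y_\alpha, N)$. Choose countable models $M_\xi \prec H(\theta)$ $(\xi < \omega_1)$ containing $q$, with $M_\eta \in M_\xi$ for $\eta < \xi$. The ordinals $\gamma_\xi = M_\xi \cap \omega_1$ are strictly increasing. Put $C = \{\gamma_\xi: \xi < \omega_1\}$, and let $Y$ be the closed span of $N \cup \{y_\alpha: \alpha \notin C\}$. The vectors $v_\xi = y_{\gamma_\xi} + Y$ span a dense subspace of $X/Y$. They are nonzero because $f_{\gamma_\xi}$ vanishes on $Y$.

It suffices to check monotonicity for rational scalars. Fix $\xi_0 < \dotsb < \xi_r$, rationals $a_0, \dotsc, a_r$, an index $k < r$, and a rational $c > \|\sum_{i \leq r} a_i v_{\xi_i}\|$. By the definition of the quotient norm, there is $b \in G$ such that $q(b) < c$, $b(\gamma_{\xi_i}) = a_i$ for $i \leq r$, and $b$ vanishes on the rest of $C$. Let $\eta = \xi_k$. Since $b$ is finitely supported and $\gamma_\eta \in M_{\eta+1}$, the restriction of $b$ to $\gamma_\eta + 1$ belongs to $M_{\eta+1}$. By elementarity there is $b' \in G \cap M_{\eta+1}$ which agrees with $b$ on $\gamma_\eta + 1$ and has $q(b') < c$. The support of $b'$ is contained in $\gamma_{\eta+1}$, and no element of $C$ lies strictly between $\gamma_\eta$ and $\gamma_{\eta+1}$. Therefore
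\[
\sum_\alpha b'(\alpha) y_\alpha + Y = \sum_{i \leq k} a_i v_{\xi_i},
\]
and this vector has norm at most $q(b') < c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:summable}, \ref{lem:system}, and \ref{lem:quotient} show that (1) implies both (2) and (3).

Each of (2) and (3) gives an uncountable biorthogonal system in every space of density $\omega_1$. In the case of (2), lift the basis vectors and compose the coordinate functionals with the quotient map. Every nonseparable Banach space has a closed subspace of density $\omega_1$, and functionals on that subspace extend by the Hahn--Banach theorem. So each of (2) and (3) implies (4).

Finally, (4) implies (1) by Theorem~\ref{thm:negative}.
\end{proof}

We close by comparing these statements with the classification of directed sets. Let $(\mathrm{T})$ be the statement that every directed set of size at most $\aleph_1$ is Tukey equivalent to one of $1$, $\omega$, $\omega_1$, $\omega \times \omega_1$, and $[\omega_1]^{<\omega}$. In \cite[Section 4]{RT}, Raghavan and Todorcevic define a cardinal $\cof(\FF_\sigma)$, which is at least the covering number $\cov(\mathcal{M})$ of the meager ideal. They prove that under $\PID$, $(\mathrm{T})$ is equivalent to $\min\{\bb, \cof(\FF_\sigma)\} > \omega_1$. From a supercompact cardinal they also obtain a model of $\PID$ in which $\bb > \omega_1 = \cof(\FF_\sigma)$. Together with Theorem~\ref{thm:main}, these facts give the following.

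\begin{Cor} \label{cor:tukey}
Under $\PID$, $(\mathrm{T})$ implies statements \textup{(2)--(4)} of Theorem~\ref{thm:main}. Relative to a supercompact cardinal, it is consistent that $\PID$ and \textup{(2)--(4)} hold while $(\mathrm{T})$ fails and $\mm = \pp = \cov(\mathcal{M}) = \omega_1$.
\end{Cor}

\end{document}
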